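\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{Smooth lenses for arbitrary connected targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the near field refractor problem for a collimated beam when both faces of the lens are free. We prove that an illumination is produced exactly by a $C^\infty$ lens, without caustics on the screen, if and only if it is lower semicontinuous and the lit region is connected. No convexity and no Ma--Trudinger--Wang condition is needed, the dimension is arbitrary, and Fresnel losses are allowed. One free face is not enough, even for a $C^1$ solution. For smooth data on topological discs in $\R^3$, three faces give a solution that is smooth up to the boundary and whose ray map is a diffeomorphism.
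\end{abstract}
\maketitle

\section{Introduction}

Let a beam of light with intensity $f$ leave a domain $\Omega\subset\R^n$, $n\ge2$, in the vertical direction, and let $\Sigma\subset\R^{n+1}$ be a screen at a finite distance above it. The problem is to place a piece of glass between them so that the refracted rays produce a given illumination $g$ on $\Sigma$. We call $\{g>0\}$ the target. If the lower face of the glass is a horizontal plane, the only unknown is the upper face, the \emph{parallel refractor}, and it solves an equation of Monge--Amp\`ere type. Weak solutions exist when the screen is high enough, but they can have creases. The question behind the regularity theory is which illuminations can be produced by a smooth lens.

Abedin, Guti\'errez and Tralli \cite{AGT} prove $C^{1,\alpha}$ estimates for the parallel refractor under two kinds of hypotheses. The screen must satisfy a curvature condition modeled on that of Ma, Trudinger and Wang \cite{MTW}, and the target must be convex with respect to certain curves. Our purpose is to show that both restrictions disappear when the two faces of the lens are used, and to determine exactly what remains. The main result is Theorem \ref{thm:main}. It says that, for $f$ continuous and positive,
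\begin{quote}
\emph{an illumination $g$ is produced by a lens that is $C^\infty$ along every ray from $\Omega$, without caustics on the screen, if and only if $g$ agrees a.e.\ with a lower semicontinuous function whose positivity set is connected.}
\end{quote}
The target may have any shape and topology, and $g$ may be discontinuous. As in the existence theorem of \cite{AGT}, we assume only that the screen is visible and high enough, and the required height is independent of $f$, of $g$, and of the curvature of the screen. If energy is lost at the faces, the lens produces an exact constant multiple of $g$.

Two further results complete the picture. Theorem \ref{thm:one} shows that the number two is optimal: there are smooth data for which no single $C^1$ surface solves the problem, whether or not it is an envelope of hyperboloids. Theorem \ref{thm:classical} concerns classical solutions in the physical dimension $n=2$. For smooth positive densities on arbitrary smooth topological discs, it gives a parallel refractor followed by one lens, all $C^\infty$ up to the boundary, whose ray map is a diffeomorphism. The lens alone suffices if the beam is uniformly convex and narrow enough. We do not know whether it suffices for every beam. The ray map in Theorem \ref{thm:main} is many-to-one, and the faces have structure at arbitrarily small scales near the rim, so that theorem is strictly a statement of geometrical optics.

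The proof of Theorem \ref{thm:main} starts from a plano-convex lens that focuses the beam at a point of its own flat face. We foliate the source by paraboloids, and perturb the curved face so that successive leaves land at successively smaller distances from the focus. The flat face can then be perturbed to send each leaf to a small spot on the screen. Because the outgoing wave front is saddle shaped, the spot can move in any direction without creating a caustic, and so it can follow a path through any connected target. We then choose the path so that the spot deposits exactly the required energy.

The regularity of a single refracting surface has been studied extensively. Under curvature and convexity conditions, see \cite{GT,AGT,K} for parallel beams and \cite{GK,JT,R} for generated Jacobian equations. Without such conditions weak solutions can be singular, as shown for optimal transport and for reflectors in \cite{C1,L,KW}. What is known then is partial regularity \cite{DF,J}, with a recent bound for the dimension of the singular set in the case of the quadratic cost \cite{CLLLW}. Losses at the interface are treated in \cite{GM}. Lenses with two free faces have been used to prescribe more than the illumination: a collimated output \cite{RW,O}, an imaging map \cite{GS}, or, numerically, the illumination of two screens \cite{SDZ}. Closest in spirit to our work is that of Plakhov, Tabachnikov and Treschev \cite{PTT}, who realize planar diffeomorphisms by four or six reflections after cutting the beam into small pieces, each with its own mirrors.

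We borrow several ideas. The construction of a surface joining two families of rays by equating optical lengths is classical; see the account of Levi-Civita's theorem in \cite{PTT}. Reaching an equality through a sequence of strict inequalities goes back to Nash \cite{N}. Theorem \ref{thm:classical} combines the global regularity theory of \cite{D,C2,U} with the fact, familiar in optics \cite{HDD}, that an anticonformal map is a gradient. The proof of Theorem \ref{thm:one} is a form of the Darboux property of gradients; compare \cite{M}.

Section \ref{sec:def} contains the definitions and the structural assumptions. In Section \ref{sec:scan} we attach a lens to each motion of the spot and estimate the light it delivers. In Section \ref{sec:prolong} we show how to prolong a motion. The main results are proved in Section \ref{sec:main}, and the Appendix, Section \ref{sec:app}, contains the obstruction for one face.

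\section{Definitions and Preliminary Results}\label{sec:def}

We write $X=(x,x_{n+1})$ and $\ee=e_{n+1}$, and $\bar V$ denotes the first $n$ components of $V\in\R^{n+1}$. Balls centered at the origin are denoted by $B_r$. Air has refractive index $1$ and glass has index $\kappa>1$.

Suppose that a family of rays meets an interface at points $X$ which parametrize it. Let $m$ and $\omega$ be the unit directions of the rays in the glass and in the air, both pointing to the same side of the interface. Snell's law says that $\kappa m-\omega$ is normal to the interface, that is,
\begin{equation}\label{snell}
(\kappa m-\omega)\cdot dX=0 .
\end{equation}
If $m=\ee$ and the interface is the graph of $u$, this reads
\begin{equation}\label{slope}
Du=q(\omega):=\frac{\bar\omega}{\kappa-\omega_{n+1}} .
\end{equation}
The map $q$ is a diffeomorphism from a neighborhood of $\ee$ in $S^n$ onto a neighborhood of $0$.

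\subsection{Structural assumptions on the screen}
We make the following assumptions, for some $\Delta,\tau_1>0$.
\begin{enumerate}
\item[(H1)] The source $\Omega\subset B_\Delta$ is open and connected, and $|\partial\Omega|=0$. The screen $\Sigma$ is an embedded $C^\infty$ hypersurface without boundary, contained in $B_\Delta\times[\tau_1,\infty)$.
\item[(H2)] Each half line issuing from a point of $B_\Delta\times[0,\tau_1/2]$ meets $\Sigma$ at most once, and transversally.
\item[(H3)] $\tau_1\ge C_0\Delta$, where $C_0$ is a large constant depending only on $n$ and $\kappa$.
\end{enumerate}
The visibility condition (H2) holds, for instance, if $\Sigma$ is a graph over $B_\Delta$ with Lipschitz constant less than $\tau_1/(4\Delta)$. It does not restrict the curvature of $\Sigma$.

\subsection{Definition of smooth lens}

\begin{Definition}\label{def:lens}
A system with $k$ faces consists of the graphs of functions $0<u_1<\dots<u_k<\tau_1/2$ on $\R^n$ with Lipschitz constant at most $1/2$. There is air above the last face, and glass and air alternate across the faces. A lens is a system with two faces.

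The system is smooth on a set $E\subset\R^n$ if the vertical ray from each $(x,0)$, $x\in E$, has the following properties. It is refracted by each face at a point near which that face is $C^\infty$; all its segments make an angle less than $\pi/4$ with $\ee$; and its last segment meets $\Sigma$ transversally, at a single point $T(x)$.
\end{Definition}

The bounds on slopes and angles ensure that each ray crosses each face exactly once, so no ray is obstructed. If the system is smooth on $\Omega$, the \emph{ray map} $T:\Omega\to\Sigma$ is $C^\infty$. We say that there are \emph{no caustics on the screen} if $T$ is a local diffeomorphism.

Part of the energy is reflected at each face, and as in \cite{GM} we regard it as lost. For a lens, the two normals met by a ray are determined by its direction $m$ in the glass and its final direction $\omega$. Hence, for a given incident polarization, the Fresnel formulas give the transmitted fraction as a function of $(m,\omega)$. We allow any continuous function $\Gamma:S^n\times S^n\to(0,1]$, and $\Gamma\equiv1$ is the lossless model. The illumination produced by the lens is the measure $T_\#(\Gamma f\,dx)$, where $\Gamma$ is evaluated along the ray from $x$.

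\section{Lenses generated by scans}\label{sec:scan}

In this section and the next, $f\in C(\overline\Omega)$ is positive in $\Omega$, and $U$ is a nonempty connected open set with compact closure in $\Sigma$.

We fix a small number $\eps=\eps(n,\kappa)$ and require $C_0\ge64/\eps$. After a dilation $\tau_1=8$, so that $\Delta\le\eps/8$. We move the origin to the point $2\ee$. The source is then at height $-2$ and the screen is at height at least $6$. Multiplying $f$ by a constant, we assume $\eps^nf\le1$, and so $\int_\Omega f\le1$. We set $f=0$ outside $\overline\Omega$, which makes $f$ upper semicontinuous.

Constants $C$ depend only on $n$ and $\kappa$, and not on $\eps$. The symbol $O_1(\eps)$ stands for a smooth function that is bounded by $C\eps$ together with its first derivatives.

\subsection{Parametrization of the screen}
Let $\omega(p)=(p,\sqrt{1-|p|^2})$. We label a point of $\Sigma$ by the $p$ for which it lies on the half line $\R_+\omega(p)$. By (H2), this is a diffeomorphism of $\Sigma$ onto an open subset of $B_\eps$, and we identify $\Sigma$ with that set. Let $Y(w,p)$ be the label of the point where the half line from $(w,0)$ with direction $\omega(p)$ meets $\Sigma$. By transversality $Y$ is defined and smooth near $\{0\}\times\overline U$, and $Y(0,p)=p$. So there is $K>1/\Delta$ such that
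\begin{equation}\label{Y}
|Y-p|+\|D_pY-I\|\le K|w|,\qquad \|D_wY\|\le K\qquad\text{for }|w|\le 1/K,\ p\in\overline U .
\end{equation}

\subsection{Scans}

\begin{Definition}\label{def:scan}
A scan is a smooth map $\cS=(p,\nu,\eta,\mu):[0,\infty)\to U\times S^{n-1}\times(0,\eps]\times(0,\eps]$ such that, with $H=\eta\,(I-2\nu\otimes\nu)$,
\begin{gather}
\dot p=-He_1,\qquad \overline B(p,4\eta)\subset U,\qquad \int_0^\infty\mu\,dt\le2,\label{scan1}\\
\|\dot H\|+\|\ddot H\|\le\eps\eta,\qquad |\dot\mu|+|\ddot\mu|\le\eps\mu .\label{scan2}
\end{gather}
\end{Definition}

Here $p$ will be the position of the spot, $\eta$ its size, and $\mu$ the speed at which the source is swept. Since $H/\eta$ is orthogonal, $|\dot p|=\eta$ and $|\dot\eta|\le\eps\eta$. In particular,
\begin{equation}\label{slow}
\|H(t')-H(t)\|\le C\eps\,\eta(t)\qquad\text{if }|t'-t|\le2 .
\end{equation}
Given a scan, we put
\[
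\varrho(t)=\frac{\eps\,\eta(0)}{K}\,e^{-t},\qquad \sigma(t)=-\frac12+\int_0^t\mu .
\]
Then $K\varrho\le\eps\eta$, and so $\varrho\le\eps\Delta$.

\subsection{The entrance face}
Write $x=(x_1,x')$. For $t\ge0$ and $\zeta\in\R^{n-1}$ with $|\zeta|\le1/2$, let
\[
\phi(x)=\frac{x_1}{\eps}-\frac{|x'|^2}{2\eps^2},\qquad
x(t,\zeta)=\eps\Big(\sigma(t)+\frac{|\zeta|^2}{2},\,-\zeta\Big).
\]
At the point $x(t,\zeta)$ we have
\begin{equation}\label{coord}
\phi=\sigma(t),\qquad D\phi=\eps^{-1}(1,\zeta),\qquad dx=\eps^n\mu\,dt\,d\zeta .
\end{equation}
On $\overline B_{\eps/4}$ we have $\phi\ge-9/32>\sigma(2)$. Therefore every point of $\overline B_{\eps/4}\cap\{\phi<\sigma(\infty)\}$ has coordinates $t>2$ and $|\zeta|\le1/4$.

Let $u_0$ be the solution of $u_0+\kappa\sqrt{|x|^2+u_0^2}=\kappa-1$ with $u_0(0)=-1$. Its graph is part of an ellipsoid and, by \eqref{snell}, it refracts all vertical rays coming from the air towards the origin. We perturb it to $u=u_0+a$, where
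\[
a(x(t,\zeta))=\frac{\kappa}{\kappa-1}\,\eps\,\varrho(t)\mu(t).
\]
Let $m$ be the direction of the ray from $x=x(t,\zeta)$ after refraction at $X_1=(x,u(x))$. Let $(\xi,0)$ be the point where the line of this ray crosses $\{x_{n+1}=0\}$, and let
\[
\ell=u(x)+\kappa\,|(\xi,0)-X_1|-(\kappa-1).
\]

\begin{Lemma}\label{lem:in}
As functions of $(t,\zeta)$,
\[
m=\ee+O_1(\eps),\qquad \xi=\varrho\,\big[(1,\zeta)+O_1(\eps)\big],\qquad \ell=\varrho\,O_1(\eps).
\]
\end{Lemma}

\begin{proof}
By \eqref{coord}, $Da=-\frac{\kappa}{\kappa-1}\varrho\,(1-\dot\mu/\mu)(1,\zeta)$. Hence \eqref{scan2} gives
\begin{equation}\label{jet}
(a,Da)=\varrho\,\Big[\Big(0,-\frac{\kappa}{\kappa-1}(1,\zeta)\Big)+O_1(\eps)\Big],\qquad (x,a,Da)=O_1(\eps).
\end{equation}
The quantities $m$, $\xi=x-u\,\bar m/m_{n+1}$ and $\ell=u-\kappa u/m_{n+1}-(\kappa-1)$ are fixed smooth functions of $(x,a,Da)$ near $0$. This gives the estimate for $m$. Since $(\xi,\ell)$ vanishes when $(a,Da)=0$, it is the product of a smooth matrix $A(x,a,Da)$ with the vector $(a,Da)$, and $A=A(0)+O_1(\eps)$. Snell's law gives $\bar m=-\frac{\kappa-1}{\kappa}Du+O(|Du|^2)$ and $m_{n+1}=1+O(|Du|^2)$. So $A(0)$ sends a vector $(0,y)$ to $(-\frac{\kappa-1}{\kappa}y,0)$, and the lemma follows from \eqref{jet}.
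\end{proof}

We set $a=0$ where $\phi\ge\sigma(\infty)$. By \eqref{jet}, $u$ is then $C^1$ on $\overline B_{\eps/4}$ with $|Du|\le C\eps$. The entrance face $u_1$ is the composition of $u$ with the nearest point projection onto $\overline B_{\eps/4}$.

\subsection{The outgoing rays}
Write $H=\begin{pmatrix}h_0&h^T\\ h&Q\end{pmatrix}$, with $Q$ of size $n-1$. For $t\ge0$ and $|\zeta|\le1/2$ define
\[
G(t,\zeta)=p(t)\cdot(1,\zeta)+\tfrac12\,Q(t)\zeta\cdot\zeta,\qquad b\big(\varrho(t)(1,\zeta)\big)=\varrho(t)\,G(t,\zeta).
\]
Thus $b$ is a function on a truncated cone in $\R^n$. The outgoing rays will lie on the lines through $(w,0)$ with direction $\omega(Db(w))$. Let $\Pi(t,\zeta)=Db(\varrho(t)(1,\zeta))$ and $J=\operatorname{diag}(-1,1,\dots,1)$.

\begin{Lemma}\label{lem:out}
We have $G=O_1(\eps)$, $\Pi=O_1(\eps)$, and
\[
|\Pi-p|\le\tfrac32\eta,\qquad \|D_{(t,\zeta)}\Pi-HJ\|\le(|\zeta|+C\eps)\,\eta .
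\]
\end{Lemma}

\begin{proof}
The chain rule gives $\Pi=(G-G_t-\zeta\cdot G_\zeta,\ G_\zeta)$. Since $\dot p=-(h_0,h)$,
\[
\Pi=p+\big(h_0+h\cdot\zeta-\tfrac12(Q+\dot Q)\zeta\cdot\zeta,\ Q\zeta\big).
\]
The first inequality follows from $|(h_0,h)|=\eta$ and $\|Q\|\le\eta$. Differentiating and using \eqref{scan2}, we get $D\Pi=HJ-e_1\otimes(0,Q\zeta)+O(\eps\eta)$, which gives the second. The bounds $O_1(\eps)$ hold because $|p|,\eta\le\eps$.
\end{proof}

\subsection{The exit face}

\begin{Lemma}\label{lem:face}
There are functions $t^*=t+O_1(\eps)$ and $\zeta^*=\zeta+O_1(\eps)$, and a function $u_2\in C^\infty(\R^n\setminus\{0\})$ whose supremum norm and Lipschitz constant on $\R^n$ are at most $C\eps$, with the following property. For $t\ge2$ and $|\zeta|\le1/4$, the graph of $u_2$ refracts the ray of Lemma \ref{lem:in}, at a point within $C\varrho$ of the origin, into the line through $(w,0)$ with direction $\omega$, where
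\[
w=\varrho(t^*)(1,\zeta^*),\qquad \omega=\omega(\Pi(t^*,\zeta^*)).
\]
The values of $t^*$ and $\zeta^*$ at $(t,\zeta)$ depend only on the scan on $[0,t+1]$.
\end{Lemma}

\begin{proof}
For $t\ge1$ and $|\zeta|\le1/3$ we look for $t^*,\zeta^*,s_1,s_2$ such that
\begin{equation}\label{match}
X:=(\xi,0)+s_1m=(w,0)+s_2\,\omega,\qquad \ell+\kappa s_1=b(w)+s_2 .
\end{equation}
Put $t^*=t+v_0$, $\zeta^*=\zeta+v'$, $s_i=\varrho(t)v_i$ and $v=(v_0,v',v_1,v_2)$. We divide \eqref{match} by $\varrho(t)$. By Lemmas \ref{lem:in} and \ref{lem:out}, it becomes
\[
(1,\zeta)-e^{-v_0}(1,\zeta+v')=O_1(\eps),\qquad v_1-v_2=O_1(\eps),\qquad \kappa v_1-v_2=O_1(\eps),
\]
where the right hand sides are functions of $(t,\zeta,v)$ for $|v|\le1/6$. The left hand sides vanish at $v=0$. Their differential with respect to $v$ at $v=0$ has an inverse bounded by $C$, because $\kappa\ne1$. For small $\eps$, the contraction principle gives a unique solution in a ball $|v|\le c(n,\kappa)$, and $|v|\le C\eps$. The solution is smooth by the implicit function theorem, and differentiating the system gives $|Dv|\le C\eps$. Uniqueness gives the last assertion of the lemma.

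We next verify Snell's law at $X$. We have $\ell+\kappa s_1=\ee\cdot X_1+\kappa|X-X_1|-(\kappa-1)$. So \eqref{snell} at the entrance face gives
\[
d(\ell+\kappa s_1)=(\ee-\kappa m)\cdot dX_1+\kappa m\cdot dX=\kappa m\cdot dX .
\]
Since $\bar\omega=Db(w)$ and $\omega\cdot d\omega=0$, we also have $d(b(w)+s_2)=\omega\cdot dX$. Hence \eqref{match} implies $(\kappa m-\omega)\cdot dX=0$.

It remains to place the points $X$ on a graph. Let $z=\varrho(t)(1,\zeta)$, so that $X-(z,0)=\varrho\,O_1(\eps)$. Take a cutoff $\chi(t,\zeta)$ with bounded gradient, equal to $1$ near $\{t\ge2,\ |\zeta|\le1/4\}$ and to $0$ near $\{t=1\}\cup\{|\zeta|=1/3\}$. Define $R(z)=\chi\cdot(X-(z,0))$ and extend it by zero to $\R^n$. Then $R$ is smooth away from $0$ and $|R|\le C\eps|z|$. Since $\|\partial(t,\zeta)/\partial z\|\le C/\varrho$, we have $\|DR\|\le C\eps$. It follows that $z\mapsto(z,0)+R(z)$ parametrizes the graph of a function $u_2$ with the stated properties.
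\end{proof}

\subsection{The light delivered by a scan}
By (H2) and \eqref{Y}, the faces $u_1,u_2$ form a lens that is smooth on $B_{\eps/4}\cap\{\phi<\sigma(\infty)\}$. In our coordinates its ray map is
\[
T(t,\zeta)=Y\big(w,\Pi(t^*,\zeta^*)\big).
\]
This formula defines $T$ on each of the blocks $Z_j=[j,j+1]\times\{|\zeta|\le1/4\}$, $j=2,3,\dots$.

\begin{Lemma}\label{lem:deposit}
The map $T$ has nonvanishing Jacobian. The illumination produced by the rays from $\Omega\cap\{\phi<\sigma(\infty)\}$ has density $d=\sum_{j\ge2}d_j$ with respect to $dp$. Each $d_j$ is upper semicontinuous, depends only on the scan on $[0,j+2]$, and satisfies
\begin{equation}\label{dj}
0\le d_j\le 2^{n+1}\,\frac{\mu(j)}{\eta(j)^n}\;\mathbf 1_{\overline B(p(j),4\eta(j))}.
\end{equation}
\end{Lemma}

\begin{proof}
We have $K(|w|+\|Dw\|)\le CK\varrho\le C\eps\eta$. Combining this with \eqref{Y}, \eqref{slow}, and Lemmas \ref{lem:out} and \ref{lem:face}, we get on $Z_j$
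\[
|T-p(t)|\le2\eta(t),\qquad \|DT-H(j)J\|\le\big(\tfrac14+C\eps\big)\eta(j)\le\tfrac12\eta(j).
\]
The first inequality gives $T(Z_j)\subset\overline B(p(j),4\eta(j))$. The matrix $H(j)J/\eta(j)$ is orthogonal and $Z_j$ is convex. So the second inequality shows that $T$ is injective on $Z_j$, with $|\det DT|\ge(\eta(j)/2)^n$. Define
\[
d_j=\frac{\Gamma\,\eps^nf\,\mu}{|\det DT|}\circ(T|_{Z_j})^{-1}
\]
on the compact set $T(Z_j)$, and $d_j=0$ elsewhere. This function is upper semicontinuous because $f$ is, and it satisfies \eqref{dj}. By \eqref{coord} and $|\partial\Omega|=0$, it is the density of the light from the part of $\Omega$ with $j\le t\le j+1$.
\end{proof}

\section{Prolongation of scans}\label{sec:prolong}

In terms of the arc length $s$, given by $ds=\eta\,dt$, the equation for $p$ becomes
\begin{equation}\label{track}
dp/ds=2\nu_1\nu-e_1 .
\end{equation}
We call \emph{track} a smooth solution $(p,\nu)$ of \eqref{track}, on a compact interval of positive length, with $|\nu|=1$ and with $\nu=e_1$ near both ends. Tracks can be translated, dilated and concatenated. The following lemma is the place where connectedness is used.

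\begin{Lemma}\label{lem:track}
Any point of $U$ can be joined to any point of $U$ by a track contained in $U$.
\end{Lemma}

\begin{proof}
The displacements of all tracks in $\R^n$ form a convex cone. Every unit vector has the form $2\nu_1\nu-e_1$, and $S^{n-1}$ is connected. Keeping $\nu$ constant on most of the interval, we see that the cone is dense. Hence it is all of $\R^n$. Fix $2n$ tracks with displacements $\pm e_1,\dots,\pm e_n$. Concatenating small dilates of them, we join any two nearby points by a short track. The lemma follows because $U$ is open and connected.
\end{proof}

Let $\alpha\in(0,\eps/2)$ be a small constant, depending only on $n$ and $\eps$, which is fixed in Step 3 below. We say that a scan \emph{comes to rest} if there are constants $c,\Theta_0>0$ such that, for all large $t$,
\begin{equation}\label{rest}
\nu=e_1,\qquad \eta=c\,e^{-\alpha t},\qquad \mu=\Theta_0\,\eta^{n+2},
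\end{equation}
and if $p(\infty)\in U$. In that case $\sum d_j$ converges uniformly by \eqref{dj}, so $d$ is bounded and upper semicontinuous.

In the next lemma $\gamma$ represents the light that is still missing on the screen. The lemma says that we can advance through the source by an amount proportional to $\int\gamma$ while delivering less than $\gamma$.

\begin{Lemma}\label{lem:prolong}
There is $c_0=c_0(n,\kappa)>0$ with the following property. Let $\cS$ be a scan that comes to rest, with $\int\mu\,dt<1$. Let $\gamma:U\to(0,\infty]$ be lower semicontinuous, with $\int_U\gamma\le1$. Then there are arbitrarily large integers $N$ for which there is a scan $\tilde\cS$ that comes to rest, coincides with $\cS$ on $[0,N+2]$, and satisfies
\[
\sum_{j>N}\tilde d_j<\gamma\quad\text{in }U,\qquad \tilde\sigma(\infty)\ge\sigma(\infty)+c_0\int_U\gamma .
\]
\end{Lemma}

\begin{proof}
{\bf Step 1.} \emph{The path.} The function $\gamma$ is an increasing limit of nonnegative functions in $C_c(U)$. So there are finitely many disjoint closed cubes in $U$, of sides $2r_i\le2$, and constants $\gamma_i>0$, such that $\gamma_i\le\gamma$ on the $i$-th cube and $\sum\gamma_i(2r_i)^n\ge\frac12\int\gamma$. Let $\overline B(y_i,r_i)$, $1\le i\le L$, be the inscribed balls. Decreasing the $\gamma_i$, we may assume that
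\begin{equation}\label{balls}
\sum_{i=1}^L\gamma_ir_i^n=2^{-n-1}\int_U\gamma .
\end{equation}

We parametrize $\cS$ by arc length, with $s=0$ corresponding to $t=\infty$. By \eqref{rest}, on some interval $I_0=[-r_0,0]$ we have $\nu=e_1$, $\eta=-\alpha s$ and $\mu=\Theta_0\eta^{n+2}$. By Lemma \ref{lem:track}, we can continue $(p,\nu)$ inside $U$, as a smooth solution of \eqref{track}, up to some $s=s_*$, so that
\[
\nu=e_1,\qquad p=y_i+(s-s_i)e_1\qquad\text{on }I_i=[s_i-r_i/2,\ s_i+r_i/2],\quad 1\le i\le L .
\]
Here $I_0,I_1,\dots,I_L$ are disjoint and in increasing order, and $s_*$ is the right end of $I_L$. We call the intervals between them gaps.

{\bf Step 2.} \emph{The size and the speed.} Fix a smooth function $\beta_0:[-\frac12,\frac12]\to[0,1]$, positive in the interior and equal to $\frac12-|r|$ near the ends. Fix a smooth nondecreasing function $\psi$ with $\psi=1$ on $[0,\frac12]$ and $\psi(r)=r$ for $r\ge2$. Let
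\[
\beta=-s\ \text{ on }I_0,\qquad \beta=r_i\,\beta_0\Big(\frac{s-s_i}{r_i}\Big)\ \text{ on }I_i\ \ (i\ge1),\qquad \beta=0\ \text{ on the gaps}.
\]
Let $\Theta$ be a smooth positive function on $[-r_0,s_*]$, equal to $\Theta_0$ on $I_0$ and to $2^{-n-2}\gamma_i/r_i^2$ on $I_i$ for $i\ge1$. For a small parameter $\iota>0$, which is chosen last, we define
\[
\tilde\eta=\alpha\,\iota\,\psi(\beta/\iota)\ \text{ on }[-r_0,s_L],\qquad
\tilde\eta=\alpha\beta\ \text{ on }[s_L,s_*),\qquad
\tilde\mu=\Theta\,\tilde\eta^{\,n+2}.
\]
These functions are smooth, because $\tilde\eta$ is constant near the corners of $\beta$ and the two formulas agree near $s_L$. They coincide with $\eta$ and $\mu$ on $[-r_0,-2\iota]$, and for $s\le-r_0$ we keep the old scan. We return to the time variable by $dt=ds/\tilde\eta$. Near $s_*$ we have $\tilde\eta=\alpha(s_*-s)$. Hence $t\to\infty$ as $s\to s_*$, and \eqref{rest} holds with new constants.

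{\bf Step 3.} \emph{The result is a scan.} On each $I_i$, $i\ge0$, we have $\tilde\eta\le\alpha(\beta+2\iota)\le2\alpha r_i$, $|\beta_s|\le C$ and $|\beta_{ss}|\le C/r_i$. Since $\psi'$ and $\psi\psi''$ are bounded, it follows that
\[
|\tilde\eta_s|\le C\alpha,\qquad \tilde\eta\,|\tilde\eta_{ss}|\le C\alpha^2 .
\]
On these intervals $\nu$ and $\Theta$ are constant, and $\partial_t=\tilde\eta\,\partial_s$. So \eqref{scan2} holds there with $C\alpha$ in place of $\eps$, and we fix $\alpha$ so that $C\alpha\le\eps$. On the gaps $\tilde\eta=\alpha\iota$ is constant and $\partial_t=\alpha\iota\,\partial_s$, while $\nu$ and $\Theta$ do not depend on $\iota$. So \eqref{scan2} holds on the gaps if $\iota$ is small.

On $I_i$, $i\ge1$, we have $\tilde\eta\le\eps r_i\le r_i/8$. Hence $\overline B(p,4\tilde\eta)\subset\overline B(y_i,r_i)$ and $\tilde\mu\le\eps\gamma_ir_i^n\le\eps$. On the rest of $[-2\iota,s_*)$ we have $\tilde\eta\le2\alpha\iota$. So for small $\iota$ the conditions $\tilde\eta,\tilde\mu\le\eps$ and $\overline B(p,4\tilde\eta)\subset U$ hold everywhere. Finally, $\tilde\mu\,dt=\Theta\tilde\eta^{\,n+1}ds$, and $\tilde\eta\to\alpha\beta$ uniformly as $\iota\to0$. Therefore
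\[
\int\tilde\mu\,dt\ \longrightarrow\ \int\mu\,dt+c_1\sum_{i=1}^L\gamma_ir_i^n,\qquad c_1=2^{-n-2}\alpha^{n+1}\int\beta_0^{\,n+1}<1 .
\]
By \eqref{balls}, for small $\iota$ this gives $\int\tilde\mu\,dt\le2$, and also the lower bound for $\tilde\sigma(\infty)$ with $c_0=2^{-n-2}c_1$.

{\bf Step 4.} \emph{The light delivered.} Let $t_\iota$ be the time at which $s=-2\iota$, and let $N=\lfloor t_\iota\rfloor-2$. Then $N\to\infty$ as $\iota\to0$, and the two scans coincide on $[0,N+2]$. For $j>N$, \eqref{dj} says that $\tilde d_j\le2^{n+1}\Theta\,\tilde\eta(j)^2$. Moreover $\tilde\eta(j)\le2\,(s(j+1)-s(j))$.

Consider first the integers $j$ with $s(j)\in I_i$, for a given $i\ge1$. The corresponding $\tilde d_j$ vanish outside $\overline B(y_i,r_i)$. For these $j$ we have $\sum\tilde\eta(j)\le3r_i$, and so $\sum\tilde\eta(j)^2\le r_i^2$. Hence their sum is at most $\gamma_i/2$. Since the balls are disjoint, the integers with $s(j)\in I_1\cup\dots\cup I_L$ contribute a bounded function that is at most $\gamma/2$.

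For all other $j>N$ we have $\tilde\eta(j)\le2\alpha\iota\,e^{2\eps}\le\iota$. Their contribution is therefore at most $2^{n+2}(s_*+r_0)\,\iota\max\Theta$. For small $\iota$ it is supported in a fixed compact subset of $U$, on which $\gamma$ has a positive lower bound. So it is less than $\gamma/2$ if $\iota$ is small.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{The illuminations produced by smooth lenses}

\begin{Theorem}\label{thm:main}
Let $n\ge2$ and $\kappa>1$, and assume {\rm(H1)--(H3)}. Let $f\in C(\overline\Omega)$ be positive in $\Omega$, and let $\Gamma:S^n\times S^n\to(0,1]$ be continuous. Let $g\ge0$ be a function on $\Sigma$ with compact support and $0<\int_\Sigma g\,d\mathcal H^n<\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] There are a constant $\lambda>0$ and a lens, smooth on $\Omega$ and with no caustics on the screen, such that
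\[
T_\#(\Gamma f\,dx)=\lambda\,g\,d\mathcal H^n .
\]
\item[(ii)] The function $g$ agrees a.e.\ with a lower semicontinuous function $\Sigma\to[0,\infty]$ whose positivity set is connected.
\end{enumerate}
If $\Gamma\equiv1$ and $\int_\Omega f=\int_\Sigma g$, then $\lambda=1$. If $\Omega$ is convex, the lens in {\rm(i)} can be chosen smooth on $\overline\Omega$ minus one boundary point.
\end{Theorem}

\begin{proof}
Assume (i), and let $J_T>0$ be the Jacobian of $T$. By the area formula, $\lambda g$ agrees a.e.\ with the function
\[
Y\longmapsto\sum_{x\in\Omega,\ T(x)=Y}\frac{\Gamma f}{J_T}(x).
\]
It is lower semicontinuous, because any finite set of preimages of $Y$ persists under small changes of $Y$. Its positivity set is $T(\Omega)$, which is connected. This proves (ii).

Now assume (ii). We take $g$ lower semicontinuous and use Sections \ref{sec:scan} and \ref{sec:prolong} with $U=\{g>0\}$. The density of $g\,d\mathcal H^n$ with respect to $dp$ is $g$ times a smooth positive function. We denote it again by $g$, and normalize it so that $\int g=1$. Let $\Gamma_0=\min\Gamma$ and $\sigma^*=\sup_\Omega\phi\le1/8$. For a scan we define
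\[
M=\int_{\Omega\cap\{\phi\ge\sigma(\infty)\}}f,\qquad
E=\int d+\Gamma_0M=\Gamma_0\int_\Omega f+\int_{\Omega\cap\{\phi<\sigma(\infty)\}}(\Gamma-\Gamma_0)f .
\]
Thus $M$ is the energy not yet used, and $E\le1$. We call a pair $(\cS,\lambda)$ \emph{good} if $\cS$ comes to rest, $d<\lambda g$ everywhere in $U$, and $\lambda<E$. For a good pair $\int d\le\lambda<E$, so $M>0$. Consequently $\sigma(\infty)<\sigma^*$ and $\int\mu\,dt<1$.

To start, take $y\in U$ and let $\nu=e_1$, $\eta=ce^{-\alpha t}$, $\mu=\eta^{n+2}$ and $p=y-(\eta/\alpha)e_1$. For small $c$ this is a scan $\cS_1$ with $\sigma(\infty)<-1/4<\min_{\overline\Omega}\phi$. Its density $d$ is zero, so $(\cS_1,\lambda_1)$ is good for small $\lambda_1>0$.

Suppose that $(\cS_k,\lambda_k)$ is good, with associated quantities $d^{(k)},\sigma_k,M_k,E_k$. Put
\[
\lambda_{k+1}=\max\{\lambda_k,\ E_k-\Gamma_0M_k/2\}<E_k,\qquad \gamma=\lambda_{k+1}\,g-d^{(k)} .
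\]
Then $\gamma$ is lower semicontinuous and positive in $U$, and $\Gamma_0M_k/2\le\int\gamma\le1$. Let $\cS_{k+1}$ be given by Lemma \ref{lem:prolong}. We choose $N=N_k$ larger than all the previous choices, and so large that
\begin{equation}\label{tail}
\int_{\Omega\cap\{\sigma_k(N_k)\le\phi<\sigma_k(\infty)\}}f<\min\{E_k-\lambda_{k+1},\ 1/k\}.
\end{equation}
The terms $d_j$ with $j\le N_k$ are unchanged, so $d^{(k+1)}<d^{(k)}+\gamma=\lambda_{k+1}g$ in $U$. The rays with $t\le N_k$ are unchanged, so \eqref{tail} and the second expression for $E$ give $E_{k+1}>\lambda_{k+1}$. Hence $(\cS_{k+1},\lambda_{k+1})$ is good. Moreover
\[
\sigma^*>\sigma_{k+1}(\infty)\ge\sigma_k(\infty)+c_0\Gamma_0M_k/2 ,
\]
and therefore $M_k\to0$.

Let $\cS$ be the scan that coincides with $\cS_k$ on $[0,N_k+2]$ for every $k$, and let $\lambda=\lim\lambda_k$. Then $\sigma(\infty)\le\sigma^*$. By \eqref{tail},
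\begin{equation}\label{exhaust}
\int_{\Omega\cap\{\phi\ge\sigma(N_k)\}}f\le M_k+1/k\longrightarrow0 .
\end{equation}
Since $f>0$ in $\Omega$, this forces $\sigma(\infty)=\sigma^*$. As $\phi$ has no critical points, $\Omega\subset\{\phi<\sigma^*\}$. So the lens generated by $\cS$ is smooth on $\Omega$, and it has no caustics on the screen by Lemma \ref{lem:deposit}. Each partial sum of $d=\sum d_j$ is bounded by some $d^{(k)}$, and so $d\le\lambda g$. On the other hand, \eqref{exhaust} gives $\lambda_k<E_k\le\int d+M_k+1/k$, and so $\int\lambda g=\lambda\le\int d$. We conclude that $d=\lambda g$ a.e., which is (i).

The assertion that $\lambda=1$ follows by comparing total masses. Finally, the lens is smooth on $\overline\Omega\cap\{\phi<\sigma^*\}$. The function $\phi$ is strictly concave in $x'$, and linear and increasing in $x_1$. So if $\Omega$ is convex, $\phi$ attains its maximum over $\overline\Omega$ at a single point.
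\end{proof}

\begin{Remark}
If $g$ is bounded, the absence of caustics in (i) is automatic. Indeed, if $J_T(x)=0$, then $T(B(x,r))$ has area $o(r^n)$ but receives energy comparable to $r^n$. So for bounded $g$, condition (ii) is necessary and sufficient for the existence of any lens that is smooth on $\Omega$ and produces a multiple of $g$.
\end{Remark}

\begin{Remark}
The exceptional boundary point cannot be removed in general. If $\Omega$ is convex and the lens is smooth on $\overline\Omega$, then $\overline U=T(\overline\Omega)$ is locally connected, and the closure of a connected open set need not be. It can be removed at the cost of an arbitrarily small error. Apply Lemma \ref{lem:prolong} to $\cS_k$, with $N\ge N_k$ and $\gamma=1/|U|$. For large $k$ the new scan has $\sigma(\infty)>\sigma^*$, so its lens is smooth on all of $\overline\Omega$. It sends every ray into $U$ and, by \eqref{exhaust}, its illumination differs from $\lambda g$ by at most $2(M_k+1/k)$ in $L^1$.
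\end{Remark}

\subsection{Classical solutions}
We now take $\Gamma\equiv1$ and look for ray maps that are diffeomorphisms. We keep $\tau_1=8$, put the source back at height $0$, and let $P_1=2\ee$ and $P_2=3\ee$. We use the following theorem, due to Delano\"e \cite{D} for $n=2$ and to Caffarelli \cite{C2} and Urbas \cite{U} in general.
\begin{quote}
\emph{Let $D_1,D_2\subset\R^n$ be bounded, uniformly convex $C^\infty$ domains, and let $\rho_i\in C^\infty(\overline D_i)$ be positive, with equal integrals. Then there is $\varphi\in C^\infty(\overline D_1)$, with $D^2\varphi>0$, such that $D\varphi:\overline D_1\to\overline D_2$ is a diffeomorphism and $\rho_2(D\varphi)\det D^2\varphi=\rho_1$.}
\end{quote}
We also use an elementary extension property. A function that is smooth and $\frac14$-Lipschitz on the closure of a bounded smooth domain has a $C^\infty$, $\frac12$-Lipschitz extension to $\R^n$ with almost the same range. To see this, extend it smoothly to a small neighborhood, on which it is $\frac13$-Lipschitz. Then take a truncated Lipschitz extension, and glue it to a fine mollification by means of a cutoff.

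Let $D_i$ and $\rho_i$ be as above. Let $h_i$ be smooth near $\overline D_i$, with $|Dh_i|\le\eps_0$. Here $\eps_0(\kappa)\le1/8$ is so small that $\omega_i=q^{-1}(Dh_i)$ is defined, makes an angle less than $\pi/4$ with $\ee$, and satisfies $\kappa\,\omega_i\cdot\ee>1$. Put
\[
V_i(z,s)=(z,h_i(z))+s\,\omega_i(z),\qquad L_i^\delta(z)=\{P_i+\delta V_i(z,s):s\in\R\}.
\]
For small $\delta$, the lines $L_i^\delta(z)$ form a pencil that is almost focused at $P_i$. By \eqref{slope},
\begin{equation}\label{eik}
\omega_i\cdot dV_i=d(\kappa h_i+s).
\end{equation}
The next lemma joins the two pencils by a lens. Inside this lens the rays are almost parallel, which is why no curvature condition appears.

\begin{Lemma}\label{lem:relay}
Let $\Phi_i^\delta(z)\in\R^n$ be smooth in $(\delta,z)$ near $\{0\}\times\overline D_i$, with $\Phi_i^0(z)=z$. For all small $\delta>0$ there are a $C^\infty$ diffeomorphism $S:\overline D_1\to\overline D_2$ with $S_\#\rho_1=\rho_2$, and a lens with $C^\infty$ faces lying within $1/4$ of the heights $2$ and $3$, such that the lens refracts $L_1^\delta(\Phi_1^\delta(z))$ into $L_2^\delta(\Phi_2^\delta(S(z)))$ for each $z\in\overline D_1$. The refractions occur within $O(\delta)$ of $P_1$ and $P_2$.
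\end{Lemma}

\begin{proof}
We take $z_1,z_2\in\R^n$ and $a_1,a_2\in\R$ as independent variables. We evaluate $h_i,\omega_i,V_i$ at the point $\Phi_i^\delta(z_i)$, and at
\[
s_i=(-1)^i\,\frac{\delta\kappa\,a_i}{\kappa\,\omega_i\cdot\ee-1}.
\]
Let $X_i=P_i+\delta V_i$ and $V=V_2-V_1$, so that $X_2-X_1=\ee+\delta V$. Define $F_\delta$ by
\[
\kappa\delta^2F_\delta=\delta(\kappa h_1+s_1)+\kappa|X_2-X_1|-\delta(\kappa h_2+s_2)-\kappa .
\]
By \eqref{eik}, with $m=(X_2-X_1)/|X_2-X_1|$,
\begin{equation}\label{dF}
\kappa\delta^2\,dF_\delta=(\omega_1-\kappa m)\cdot dX_1+(\kappa m-\omega_2)\cdot dX_2 .
\end{equation}
Adding and subtracting $\kappa\delta V_{n+1}$ in the definition, we find
\[
F_\delta=a_1+a_2+\frac{|\bar V|^2}{|\ee+\delta V|+1+\delta V_{n+1}} .
\]
So $F_\delta$ is smooth across $\delta=0$, and $F_0=a_1+a_2+\frac12|z_2-z_1|^2$.

Let $a^0=\varphi-\frac12|z|^2$. Given a function $a$ that is close to $a^0$ in $C^1(\overline D_1)$, we put $z_1=z$ and $a_1=a(z)$, and we solve
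\begin{equation}\label{gen}
F_\delta=0,\qquad D_{z_1}F_\delta+\partial_{a_1}F_\delta\;Da(z)=0
\end{equation}
for $(z_2,a_2)$. For $\delta=0$ the solution is $z_2=z+Da$, $a_2=-a-\frac12|Da|^2$, and it is nondegenerate. So for small $\delta$ the solution is a smooth function of $(\delta,z,a,Da)$. We write $z_2=S(z)$.

Extend $\rho_2$ smoothly, and let $\Psi$ be a smooth defining function of $D_2$, negative inside. Consider
\[
\mathcal N(\delta,a,c)=\big(\rho_2(S)\det DS-e^c\rho_1,\ \ \Psi(S)|_{\partial D_1}\big)\in C^{0,1/2}(\overline D_1)\times C^{1,1/2}(\partial D_1),
\]
where $c\in\R$ and $a\in C^{2,1/2}(\overline D_1)$ satisfies $\int a=\int a^0$. This is a $C^1$ map, and $\mathcal N(0,a^0,0)=0$. Its differential in $(a,c)$ at that point is
\[
(\dot a,\dot c)\longmapsto\big(\operatorname{div}(\rho_1(D^2\varphi)^{-1}D\dot a)-\dot c\,\rho_1,\ \ D\Psi(D\varphi)\cdot D\dot a\big).
\]
Since $\Psi(D\varphi)$ is a defining function of $D_1$, the vector $D^2\varphi\,D\Psi(D\varphi)$ is a positive multiple of the outer normal to $D_1$. The boundary operator is thus a positive multiple of the conormal derivative. The Neumann problem has the constants as its kernel, and it has one compatibility condition, which determines $\dot c$. Hence the differential is an isomorphism.

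By the implicit function theorem, $\mathcal N=0$ has a solution $(a,c)$ for small $\delta$, with $a\to a^0$ in $C^{2,1/2}$ as $\delta\to0$. The problem is elliptic and oblique at $a$, and its data are smooth. So $a\in C^\infty(\overline D_1)$, by difference quotients and the Schauder estimates \cite{ADN}. The map $S$ is close to $D\varphi$ in $C^1$ and sends $\partial D_1$ into $\partial D_2$. It is therefore a diffeomorphism of $\overline D_1$ onto $\overline D_2$. Integrating the equation gives $c=0$, so $S_\#\rho_1=\rho_2$.

Now regard $X_1$ and $X_2$ as functions of $z\in\overline D_1$. By \eqref{dF}, the second equation in \eqref{gen} says that $(\omega_1-\kappa m)\cdot dX_1=0$. Differentiating the first equation then gives $(\kappa m-\omega_2)\cdot dX_2=0$. This is Snell's law at both faces. As $\delta\to0$, the maps $(X_i-P_i)/\delta$ converge in $C^1$ to regular parametrizations of the graphs of $h_i$ over the convex sets $\overline D_i$. So for small $\delta$ the $X_i$ parametrize smooth $\frac14$-Lipschitz graphs, which we extend to $\R^n$ as explained above.
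\end{proof}

\begin{Theorem}\label{thm:classical}
Let $n=2$ and assume {\rm(H1)--(H3)}. Suppose that $\overline\Omega$ and $\Sigma_0\subset\Sigma$ are $C^\infty$ diffeomorphic to a closed disc. Let $f\in C^\infty(\overline\Omega)$ and $g\in C^\infty(\Sigma_0)$ be positive, with equal integrals.
\begin{enumerate}
\item[(a)] There is a system with three $C^\infty$ faces, smooth on $\overline\Omega$, whose ray map is a $C^\infty$ diffeomorphism $T:\overline\Omega\to\Sigma_0$ with $T_\#(f\,dx)=g\,d\mathcal H^2$.
\item[(b)] If $\Omega$ is uniformly convex and $\delta>0$ is small enough, depending on the data, then a single lens does the same for the source $\delta\Omega$ with intensity $\delta^{-2}f(x/\delta)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Let $u_0$ now be the solution of $\kappa u_0+|(x,u_0)-P_1|=\kappa+1$ with $u_0(0)=1$. Its graph is the hyperboloid used in \cite{AGT}, which refracts vertical rays coming from the glass towards $P_1$. Its gradient vanishes at $0$ and is a diffeomorphism near $0$. Consider the sets of slopes
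\[
\mathcal Q_1=Du_0(\overline\Omega),\qquad \mathcal Q_2=\Big\{q\Big(\frac{Y-P_2}{|Y-P_2|}\Big):Y\in\Sigma_0\Big\}.
\]
By (H2) and (H3), they are smooth closed discs in $B_{\eps_0}\subset\R^2=\mathbb C$.

Let $D_1=D_2=\mathbb D$ be the unit disc. Choose $A_i$ holomorphic in $\mathbb D$ so that $A_i'$ is a Riemann map onto the interior of the reflection of $\mathcal Q_i$ in the real axis. By the Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{P}, a Riemann map onto a smooth Jordan domain extends to a $C^\infty$ diffeomorphism of the closures. So $h_i=\operatorname{Re}A_i$ has as its gradient a diffeomorphism
\[
Dh_i=\overline{A_i'}:\overline{\mathbb D}\to\mathcal Q_i .
\]
We extend $h_i$ smoothly to a neighborhood of $\overline{\mathbb D}$.

Let $x_0=(Du_0)^{-1}\circ Dh_1$. This is a diffeomorphism of $\overline{\mathbb D}$ onto $\overline\Omega$. By \eqref{slope}, the point $(x_0,u_0(x_0))$ lies on the line through $P_1$ with direction $\omega_1(z)$. Therefore
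\[
X_0(z)=\big(x_0(z),u_0(x_0(z))\big)+\delta\,\big(z,h_1(z)\big)
\]
lies on $L_1^\delta(z)$. The vector $\kappa\ee-\omega_1(z)$ is orthogonal to the differentials of both summands. So the surface $X_0$ refracts the vertical ray from $x_\delta(z)=x_0(z)+\delta z$ into $L_1^\delta(z)$. For small $\delta$, this surface is a graph over a neighborhood of $\overline\Omega$, close in $C^1$ to that of $u_0$. We extend it from $\overline\Omega$ to $\R^2$ and take it as the first face.

Let $Y_\delta(z)$ be the point where $L_2^\delta(z)$ meets $\Sigma$. By (H2) it is smooth in $(\delta,z)$ near $\{0\}\times\overline{\mathbb D}$, and $Y_0$ is a diffeomorphism of $\overline{\mathbb D}$ onto $\Sigma_0$. Let $\rho_1$ and $\rho_2$ be the densities of the pull-backs of the measures $f\,dx$ and $g\,d\mathcal H^2$ by $x_0$ and $Y_0$. We apply Lemma \ref{lem:relay} with
\[
\Phi_1^\delta=x_\delta^{-1}\circ x_0,\qquad \Phi_2^\delta=Y_\delta^{-1}\circ Y_0,
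\]
and take its lens as the second and third faces. The ray from $x_0(z)$ follows $L_1^\delta(\Phi_1^\delta(z))$, leaves the lens along $L_2^\delta(\Phi_2^\delta(S(z)))$, and arrives at $Y_0(S(z))$. Thus $T=Y_0\circ S\circ x_0^{-1}$, which proves (a).

(b) We omit the first face and take $D_1=\Omega$, $h_1=0$, $\rho_1=f$ and $\Phi_1^\delta(z)=z$. Then $L_1^\delta(z)$ is the vertical line through $(\delta z,0)$, and the rest of the argument is unchanged.
\end{proof}

\section{Appendix}\label{sec:app}

We show here that one free face is not enough. The obstruction applies to every $C^1$ surface that obeys Snell's law, and so it does not depend on the notion of weak solution. Fix any $\Delta,\tau_1>0$ and let $\Sigma=B_\Delta\times\{\tau_1\}$, which satisfies (H2). We identify $\Sigma$ with $B_\Delta$.

\begin{Theorem}\label{thm:one}
Let $n\ge2$. There are a ball $\Omega\subset B_\Delta$ with constant intensity $f$, a set $\Sigma_0\subset\Sigma$ diffeomorphic to a closed ball, and a positive $g\in C^\infty(\Sigma_0)$ with $\int g=\int f$, for which the following holds. There is no $u\in C^1(\Omega)$, $0\le u<\tau_1$, whose graph, with glass below it, refracts the beam onto the illumination $g$.
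\end{Theorem}

\begin{proof}
Let $r=\Delta/2$, and fix a half circle of radius $r$, centered at $0$, joining $-re_1$ to $re_1$. Let $\Omega_k=B_{1/k}$, with the uniform probability density. Let $\Sigma_k$ be a neighborhood of the half circle that is diffeomorphic to a closed ball and lies within distance $1/k$ of it. Choose smooth positive probability densities $g_k$ on $\Sigma_k$ converging weakly to $\frac12(\delta_{re_1}+\delta_{-re_1})$. We claim that these data have the stated property when $k$ is large.

Otherwise there are solutions $u_k$, with ray maps $T_k$, for infinitely many $k$. For a.e.\ $x\in\Omega_k$ we have $T_k(x)\in\Sigma_k$ and, by \eqref{slope},
\[
Du_k=\frac{T_k-x}{\kappa\sqrt{|T_k-x|^2+(\tau_1-u_k)^2}-(\tau_1-u_k)} .
\]
In particular $|Du_k|\le1/(\kappa-1)$. Along a subsequence $u_k(0)$ converges, and then $Du_k=c\,T_k+o(1)$ in $L^\infty$ for some constant $c>0$. Define $v_k\in C^1(B_1)$ by
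\[
v_k(x)=\frac{k}{cr}\big(u_k(x/k)-u_k(0)\big).
\]
Since $Dv_k$ is continuous, $|Dv_k|\to1$ uniformly on $B_1$. Moreover, the distribution of $Dv_k$ converges to $\frac12(\delta_{e_1}+\delta_{-e_1})$. A further subsequence therefore converges uniformly to a $1$-Lipschitz function $v$ that depends only on $x_1$ and satisfies $\int_{B_1}Dv=0$.

The difference quotients of $v$ in the variable $x_1$ fill an interval contained in $[-1,1]$. This interval is neither $\{1\}$ nor $\{-1\}$, because $\int_{B_1}Dv=0$. So some difference quotient equals a number $\vartheta\in(-1,1)$. Then $v-\vartheta x_1$ has a local extremum at some $\bar x\in B_1$. Suppose it is a minimum; the other case is symmetric. The functions $v_k-\vartheta x_1+|x-\bar x|^2$ have local minima at points $x_k\to\bar x$, and so $Dv_k(x_k)\to\vartheta e_1$. This contradicts $|Dv_k|\to1$.
\end{proof}

When (H3) holds, Theorem \ref{thm:main} applies to these same data, and so does Theorem \ref{thm:classical} if $n=2$. Thus two is the least number of faces that produces every connected illumination smoothly.

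\begin{thebibliography}{CLLLW}

\bibitem[AGT]{AGT} F. Abedin, C. E. Guti\'errez, and G. Tralli, \emph{$C^{1,\alpha}$ estimates for the parallel refractor}, Nonlinear Anal. \textbf{142} (2016), 1--25; arXiv:1603.06167.

\bibitem[ADN]{ADN} S. Agmon, A. Douglis, and L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions. I}, Comm. Pure Appl. Math. \textbf{12} (1959), 623--727.

\bibitem[C1]{C1} L. A. Caffarelli, \emph{The regularity of mappings with a convex potential}, J. Amer. Math. Soc. \textbf{5} (1992), 99--104.

\bibitem[C2]{C2} L. A. Caffarelli, \emph{Boundary regularity of maps with convex potentials. II}, Ann. of Math. \textbf{144} (1996), 453--496.

\bibitem[CLLLW]{CLLLW} S. Chen, Q.-R. Li, Y. Li, J. Liu, and X. Wu, \emph{Hausdorff dimension of the singular set in optimal transport}, arXiv:2610.28228.

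\bibitem[D]{D} P. Delano\"e, \emph{Classical solvability in dimension two of the second boundary-value problem associated with the Monge--Amp\`ere operator}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{8} (1991), 443--457.

\bibitem[DF]{DF} G. De Philippis and A. Figalli, \emph{Partial regularity for optimal transport maps}, Publ. Math. IH\'ES \textbf{121} (2015), 81--112.

\bibitem[GK]{GK} N. Guillen and J. Kitagawa, \emph{Pointwise estimates and regularity in geometric optics and other generated Jacobian equations}, Comm. Pure Appl. Math. \textbf{70} (2017), 1146--1220.

\bibitem[GM]{GM} C. E. Guti\'errez and H. Mawi, \emph{The refractor problem with loss of energy}, Nonlinear Anal. \textbf{82} (2013), 12--46.

\bibitem[GS]{GS} C. E. Guti\'errez and A. Sabra, \emph{Aspherical lens design and imaging}, SIAM J. Imaging Sci. \textbf{9} (2016), 386--411.

\bibitem[GT]{GT} C. E. Guti\'errez and F. Tournier, \emph{Regularity for the near field parallel refractor and reflector problems}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 917--949.

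\bibitem[HDD]{HDD} W. J. Hossack, A. M. Darling, and A. Dahdouh, \emph{Coordinate transformations with multiple computer-generated optical elements}, J. Modern Opt. \textbf{34} (1987), 1235--1250.

\bibitem[J]{J} Y. Jhaveri, \emph{Partial regularity of solutions to the second boundary value problem for generated Jacobian equations}, Methods Appl. Anal. \textbf{24} (2017); arXiv:1609.09680.

\bibitem[JT]{JT} F. Jiang and N. S. Trudinger, \emph{On the second boundary value problem for Monge--Amp\`ere type equations and geometric optics}, Arch. Ration. Mech. Anal. \textbf{229} (2018), 547--567.

\bibitem[K]{K} A. Karakhanyan, \emph{An inverse problem for the refractive surfaces with parallel lighting}, SIAM J. Math. Anal. \textbf{48} (2016), 740--784.

\bibitem[KW]{KW} A. Karakhanyan and X.-J. Wang, \emph{On the reflector shape design}, J. Differential Geom. \textbf{84} (2010), 561--610.

\bibitem[L]{L} G. Loeper, \emph{On the regularity of solutions of optimal transportation problems}, Acta Math. \textbf{202} (2009), 241--283.

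\bibitem[MTW]{MTW} X.-N. Ma, N. S. Trudinger, and X.-J. Wang, \emph{Regularity of potential functions of the optimal transportation problem}, Arch. Ration. Mech. Anal. \textbf{177} (2005), 151--183.

\bibitem[M]{M} J. Mal\'y, \emph{The Darboux property for gradients}, Real Anal. Exchange \textbf{22} (1996/97), 167--173.

\bibitem[N]{N} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. \textbf{60} (1954), 383--396.

\bibitem[O]{O} V. Oliker, \emph{Designing freeform lenses for intensity and phase control of coherent light with help from geometry and mass transport}, Arch. Ration. Mech. Anal. \textbf{201} (2011), 1013--1045.

\bibitem[PTT]{PTT} A. Plakhov, S. Tabachnikov, and D. Treschev, \emph{Billiard transformations of parallel flows: a periscope theorem}, J. Geom. Phys. \textbf{115} (2017), 157--166; arXiv:1602.07961.

\bibitem[P]{P} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, Berlin, 1992.

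\bibitem[R]{R} C. Rankin, \emph{Strict $g$-convexity for generated Jacobian equations with applications to global regularity}, SIAM J. Math. Anal. \textbf{55} (2023), 5685--5714.

\bibitem[RW]{RW} J. Rubinstein and G. Wolansky, \emph{Intensity control with a free-form lens}, J. Opt. Soc. Amer. A \textbf{24} (2007), 463--469.

\bibitem[SDZ]{SDZ} Y. Sun, B. Deng, and J. Zhang, \emph{Double-freeform lens design for angular-spatial control of light fields}, arXiv:2604.00831.

\bibitem[U]{U} J. Urbas, \emph{On the second boundary value problem for equations of Monge--Amp\`ere type}, J. Reine Angew. Math. \textbf{487} (1997), 115--124.

\end{thebibliography}
\end{document}
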